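\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\la}[1]{\langle #1\rangle}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\mP{\mathbf{P}}\def\mE{\mathbf{E}}\def\ind{\mathbf{1}}
\def\cP{\mathcal{P}}\def\cI{\mathcal{I}}\def\cH{\mathcal{H}}\def\cX{\mathcal{X}}
\def\e{\varepsilon}\def\fluc{\overline{h}}\def\wt{\widetilde}\def\sd{\mathsf{d}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Sharp conditions for the harness process]{Hammersley's harness process: sharp conditions for height fluctuations and for uniqueness of invariant distributions}
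\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harness, Edwards-Wilkinson universality, invariance principle, heavy tails, invariant distribution, Liouville theorem}

\begin{abstract}
We give necessary and sufficient conditions for the fluctuation and uniqueness theorems of Sepp\"al\"ainen and Zhai on the serial harness. In one dimension, suppose the kernel and the noise $\xi$ have finite variance and the initial profile obeys a first moment bound. Then the rescaled height converges weakly, in the locally uniform sense, to the additive stochastic heat equation if and only if the initial profile satisfies Donsker's invariance principle and $x^6\mP(|\xi|>x)\to0$. The first moment bound cannot be omitted. We also find the exact tail condition for every $L^q$ topology and, for flat initial data, every H\"older topology. In all dimensions, an invariant distribution is a mixture of harmonic translates of the canonical one exactly when its configurations are subexponentially close to harmonic functions. Exponential growth at any positive rate allows other invariant distributions.
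\end{abstract}
\maketitle

\section{Introduction}

Hammersley \cite{ham} proposed the \emph{serial harness} as a model of long range order in crystals. It is a random surface over $\Z^d$ in which each height is repeatedly replaced by a local average plus independent noise:
\be\label{harness}
h_{t+1}(x)=\sum_y p(y-x)h_t(y)+\xi_{t+1}(x).
\ee
Toom \cite{toom} related its long time behavior to the tail of the noise. Equilibria of the continuous-time version were studied by Hsiao \cite{hsiao} and by Ferrari and Niederhauser \cite{fn}.

Sepp\"al\"ainen and Zhai \cite{sz} placed the one-dimensional harness in the Edwards-Wilkinson (EW) class: on time scale $n$ and space scale $n^{1/2}$, the height divided by $n^{1/4}$ converges to the stochastic heat equation with additive noise. They assume that $p$ has finite range. They use four moments of the noise for finite-dimensional distributions and twelve for process-level convergence. For the latter, strongly mixing initial increments must have $12+\delta$ moments and satisfy $\sum_j(j+1)^{10+132/\delta}\alpha(j)<\infty$. They also classified, in every dimension, the invariant distributions of the increments whose first moments, after centering by a harmonic function, grow like $o(|x|^{1/2})$.

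Later work on nonlinear recursions covers the fluctuation theorem in part under weaker hypotheses. Joseph \cite{jos} obtained the one-point limit for i.i.d.\ initial increments from $2+\kappa$ moments, allowed kernels of unbounded range with a sufficiently regular characteristic function, and gave sufficient conditions for tightness. Liu, Luo, Wu and Zong \cite{llwz} proved locally uniform convergence from flat initial data under eight moments, for a family of nearest-neighbor recursions that includes a linear one. We know of no earlier necessary and sufficient condition.

\smallskip

The results of this paper are the following.

(i) Process-level convergence holds if and only if the initial profile satisfies Donsker's invariance principle and $x^6\mP(|\xi|>x)\to0$. Finite-dimensional distributions need only finite variance. The kernel needs only finite variance, and no mixing or stationarity is assumed. One first moment bound on the initial profile remains, and we show that the theorem is false without it.

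(ii) Every other tail exponent in $(2,\infty)$ is the exact threshold for convergence in an $L^q$ or a H\"older topology. At $q=3$ the threshold has a logarithmic correction.

(iii) Uniqueness of invariant distributions holds under almost sure subexponential growth, with no moment assumption. It fails at every positive exponential rate.

\smallskip

The exponent six arises because the observation window contains about $n^{3/2}$ noise variables, all of which must be $o(n^{1/4})$. The same count is behind the six moment conjecture of Alberts, Khanin and Quastel \cite{akq} for directed polymers, proved by Dey and Zygouras \cite{dz}. For ordinary partial sums, exact tail conditions in H\"older norms are due to Ra\v{c}kauskas and Suquet \cite{rs}.

For (iii) we first reduce to the noiseless dynamics, as is classical for Ornstein-Uhlenbeck processes \cite[Ch.~6]{dpz}. We then count sign changes along an orbit. This idea comes from Shkarin's work \cite{shk} on frequently hypercyclic operators, where the count is made with an entire function of exponential type zero. We use finite differences instead. Related results are the Liouville theorem of Hua and Yang \cite{hy} for nonnegative ancient solutions, and Chen's classification \cite{chen} of $L^2$-bounded invariant fields of the multiplicative heat equation.

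\subsection*{Organization of the paper}
Sections \ref{sec:model} and \ref{sec:fluct} state the results on invariant distributions and on fluctuations. The former are proved in Section \ref{sec:inv-pf} and the latter in Sections \ref{sec:fd} and \ref{sec:tight}. The appendix contains the counterexample for initial data.

\subsection*{Notation and conventions}
We write $\Z_+=\{0,1,\dots\}$ and $\iota=\sqrt{-1}$. Constants $C,c>0$ vary and never depend on $n$. The symbols $\mP,\mE$ refer to the noise and the initial data, and $\|\cdot\|_m$ is the $L^m(\mP)$ norm. The symbols $P,E$ refer to auxiliary random walks. The $s$-step transition probability of $p$ is $p^s(x,y)$, and $\xi$ also denotes a generic noise variable. Theorem numbers of \cite{sz} are those of the arXiv version.

\section{The model and its invariant distributions}\label{sec:model}

\subsection{The model}
Throughout, $p$ is a strongly aperiodic probability vector on $\Z^d$. In terms of $\phi(\theta)=\sum_xp(x)e^{\iota\theta\cdot x}$ this means \cite[P7.8]{spi}
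\be\label{aper}
|\phi(\theta)|<1\qquad\text{for }\theta\in[-\pi,\pi]^d\setminus\{0\}.
\ee
The variables $\{\xi_t(x)\}_{t\in\Z,\,x\in\Z^d}$ are i.i.d.\ with mean zero and variance $\sigma_\xi^2<\infty$. The initial state is independent of $\{\xi_t\}_{t\ge1}$.

\subsection{Invariant distributions}
Here and in Section \ref{sec:inv-pf} we assume, as in \cite{sz}, that $p(x)=0$ for $|x|>M$. Let $\cP f(x)=\sum_yp(y-x)f(y)$ and $\nabla f(x)=(f(x)-f(x-e_i))_{1\le i\le d}$. The increments of \eqref{harness} satisfy
\be\label{eta}
\eta_{t+1}=\cP\eta_t+\nabla\xi_{t+1}.
\ee
We regard \eqref{eta} as a Markov chain on $\cX=(\R^d)^{\Z^d}$, with set of invariant distributions $\cI$. By \cite[Theorem 2.3]{sz}, the series
\[
\Delta_t=\sum_{k\ge0}\cP^k\nabla\xi_{t-k}
\]
converges at each site, almost surely and in $L^2$, and gives a solution of \eqref{eta} that is stationary in space and time. Let $\cH_d=\{u\in\cX:\cP u=u\}$ be the space of harmonic functions, and let $\pi_u\in\cI$ be the law of $u+\Delta_0$.

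Let $\cI_0$ be the set of probability measures on $\cX$ that are preserved by the deterministic map $\cP$. Convolution is denoted by $*$.

\begin{theorem}[Structure]\label{thm-struct}
The map $\mu\mapsto\pi_0*\mu$ is an affine bijection from $\cI_0$ onto $\cI$.
\end{theorem}

Define the lower exponential growth rate of $\eta\in\cX$ by
\[
\gr(\eta)=\liminf_{r\to\infty}\frac1r\log^+\max_{|x|\le r}|\eta(x)|.
\]

\begin{theorem}[Uniqueness]\label{thm-uniq}
For $\nu\in\cI$ the following are equivalent.

{\rm(a)} $\nu=\int\pi_u\,\Gamma(du)$ for a probability measure $\Gamma$ on $\cH_d$.

{\rm(b)} For $\nu$-almost every $\eta$ there is $u\in\cH_d$, which may depend on $\eta$, such that $\gr(\eta-u)=0$.

\noindent In this case $\Gamma$ is unique.
\end{theorem}

The growth condition cannot be relaxed to any positive rate.

\begin{theorem}[Nonuniqueness]\label{thm-non}
For every $\e>0$ there is an extreme point $\nu$ of $\cI$ that is not a mixture of the $\pi_u$, is the law of the increments of a height function, and satisfies $E^\nu\eta(x)=0$ and $\sup_xe^{-\e|x|}|\eta(x)|<\infty$ $\nu$-almost surely.
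\end{theorem}

In \cite[Theorem 2.5]{sz} the mixture is over constants only. That conclusion holds with $o(r)$ in place of the hypothesis $o(r^{1/2})$ used there.

\begin{corollary}\label{cor-lin}
Let $\nu\in\cI$, $u\in\cH_d$ and $\max_{|x|\le r}E^\nu|\eta(x)-u(x)|=o(r)$. Then $\nu=\int_{\R^d}\pi_{u+a}\,\Gamma(da)$ for a probability measure $\Gamma$ on $\R^d$.
\end{corollary}

Unless $d=1$ and $p$ has nonzero mean, $\cH_d$ contains a linear function $v\ne0$. The measure $\frac12(\pi_v+\pi_{-v})$ then shows that $O(r)$ is not enough in the corollary.

\section{Height fluctuations in one dimension}\label{sec:fluct}

Let $d=1$. We drop the finite range assumption and require only that $p$ have finite variance $\sigma_1^2$. Put $b=-\sum_xxp(x)$. Normalize $h_0(0)=0$, fix a slope $\mu_0$, and write $g(x)=h_0(x)-\mu_0x$. The standing assumption on the initial profile is
\be\label{init}
\mE|g(x)-g(y)|\le C|x-y|^{1/2}\qquad\text{for all }x,y\in\Z.
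\ee
It holds if the increments are stationary with mean $\mu_0$ and summable covariances, as in all cases of \cite{sz}.

Abbreviate $N=\sqrt n$ and define
\begin{align*}
\fluc_n(t,r)&=N^{-1/2}\bigl\{h_{\fl{nt}}(\fl{rN}+\fl{ntb})-\mu_0rN\bigr\},\\
B_n(r)&=N^{-1/2}g(\fl{rN}).
\end{align*}
Let $\varphi_v$ be the centered normal density with variance $v$. Let $W$ be a standard space-time white noise and $B$ an independent two-sided Brownian motion. Fix $\varrho_0\ge0$. The limit is the continuous Gaussian field $Z=Z_1+Z_2$ given by
\be\label{Z}
\begin{aligned}
Z_1(t,r)&=\sigma_\xi\iint_{[0,t]\times\R}\varphi_{\sigma_1^2(t-s)}(r-x)\,dW(s,x),\\
Z_2(t,r)&=\sqrt{\varrho_0}\int_\R\varphi_{\sigma_1^2t}(r-x)B(x)\,dx,\qquad Z_2(0,r)=\sqrt{\varrho_0}B(r).
\end{aligned}
\ee
It solves $\partial_tZ=\frac12\sigma_1^2\partial_r^2Z+\sigma_\xi\dot W$ and has the covariance of \cite[Theorem 3.1]{sz}. (The stochastic integral in \cite{sz} is displayed with coefficient $\sigma_\xi/\sigma_1$. For standard $W$, the coefficient that matches the covariance is $\sigma_\xi$.)

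\begin{theorem}\label{thm-fd}
Assume \eqref{init}. The finite-dimensional distributions of $\fluc_n$ converge to those of $Z$ if and only if those of $B_n$ converge to those of $\sqrt{\varrho_0}B$.
\end{theorem}

Finite variance of the noise is necessary here; see Remark \ref{rem-var}.

Let $Q=[0,T]\times[-R,R]$ with $T,R>0$, and let $\sd((t,r),(t',r'))=|t-t'|^{1/2}+|r-r'|$. For $0\le\gamma<1/2$ set
\[
\osc_{\gamma,\delta}(f)=\sup\Bigl\{\frac{|f(\zeta)-f(\zeta')|}{\sd(\zeta,\zeta')^\gamma}:\ \zeta,\zeta'\in Q,\ 0<\sd(\zeta,\zeta')\le\delta\Bigr\}.
\]
We say that $\fluc_n\Rightarrow Z$ \emph{uniformly on} $Q$ if the finite-dimensional distributions converge and
\be\label{equi}
\lim_{\delta\to0}\limsup_{n\to\infty}\mP\{\osc_{0,\delta}(\fluc_n)>\e\}=0\qquad\text{for all }\e>0.
\ee
Since $Z$ is continuous, this is equivalent to weak convergence of the right-continuous versions in the Skorohod space $D_2$ of \cite{bw}, the notion used in \cite{sz}. With the analogous definition in one variable, Donsker's invariance principle for the initial profile reads
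\be\label{don}
B_n\Rightarrow\sqrt{\varrho_0}B\quad\text{uniformly on every compact interval.}
\ee

\begin{theorem}\label{thm-main}
Assume \eqref{init}. Then $\fluc_n\Rightarrow Z$ uniformly on every rectangle $Q$ if and only if \eqref{don} holds and
\be\label{six}
\lim_{x\to\infty}x^6\,\mP(|\xi|>x)=0.
\ee
\end{theorem}

Condition \eqref{six} is strictly weaker than a finite sixth moment. The next corollary specializes to the three types of initial data in \cite{sz}.

\begin{corollary}\label{cor-cases}
Suppose the increments $\eta_0(x)=h_0(x)-h_0(x-1)$ are of one of these types.

{\rm(a)} They are i.i.d.\ with finite variance.

{\rm(b)} They are stationary and strongly mixing with coefficients $\alpha(j)$, and the tail quantile function $\mathcal Q$ of $|\eta_0(0)-\mE\eta_0(0)|$ satisfies $\sum_{j\ge0}\int_0^{\alpha(j)}\mathcal Q(u)^2du<\infty$.

{\rm(c)} They are distributed as $\Delta_0$.

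\noindent Let $\mu_0=\mE\eta_0(0)$ and $\varrho_0=\lim_{x\to\infty}x^{-1}\mE g(x)^2$. Then the finite-dimensional distributions of $\fluc_n$ converge to those of $Z$. The convergence is uniform on rectangles if and only if \eqref{six} holds.
\end{corollary}

By H\"older's inequality, (b) holds when $\mE|\eta_0(0)|^{2+\delta}<\infty$ and $\sum_j(j+1)^{2/\delta}\alpha(j)<\infty$. Thus the hypothesis used in \cite{sz} for finite-dimensional distributions already suffices at process level.

One might hope to delete \eqref{init} from Theorem \ref{thm-main}. This is impossible for every kernel and every noise.

\begin{proposition}\label{prop-ex}
There is an initial profile with bounded, stationary, mean zero increments that satisfies \eqref{don} with $\varrho_0=1$, and for which $\fluc_n(1,0)\to\infty$ in probability along a subsequence.
\end{proposition}

Our last theorem treats the other tail exponents. For $0<\gamma<1/2$, let $C_0^\gamma(Q)$ be the separable Banach space of functions with $\lim_{\delta\to0}\osc_{\gamma,\delta}(f)=0$, normed by $\sup|f|+\osc_{\gamma,\infty}(f)$. Let $\widehat h_n$ be the bilinear interpolation of the values of $\fluc_n$ on the grid $n^{-1}\Z_+\times N^{-1}\Z$. Consider the condition
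\be\label{tail}
\lim_{x\to\infty}G(x)\,\mP(|\xi|>x)=0,
\ee
with $G$ taken from the following table. The last column is used in the proofs.
\be\label{table}
\begin{array}{l|l|l}
\text{topology}&G(x)&L_n\\ \hline
L^q(Q),\ 1\le q<3&x^2&N^{3/2}\\
L^3(Q)&x^2(\log x)^{2/3}&N^{3/2}(\log N)^{-1/3}\\
L^q(Q),\ 3<q<\infty&x^{6q/(q+6)}&N^{1/2+3/q}\\
\text{uniform}&x^6&N^{1/2}\\
C_0^\gamma(Q),\ 0<\gamma<1/2&x^{6/(1-2\gamma)}&N^{1/2-\gamma}
\end{array}
\ee

\begin{theorem}\label{thm-range}
{\rm(a)} Assume \eqref{init} and \eqref{don}, and let $1\le q<\infty$. Then $\fluc_n\Rightarrow Z$ in $L^q(Q)$ if and only if \eqref{tail} holds. For $q<3$ this condition follows from $\sigma_\xi^2<\infty$.

{\rm(b)} Let $h_0\equiv0$ and $0<\gamma<1/2$. Then $\widehat h_n\Rightarrow Z_1$ in $C_0^\gamma(Q)$ if and only if \eqref{tail} holds.
\end{theorem}

\section{Proofs for invariant distributions}\label{sec:inv-pf}

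\begin{proof}[Proof of Theorem \ref{thm-struct}]
Let $f\sim\mu\in\cI_0$ be independent of the noise. Then $\cP^tf+\Delta_t$ solves \eqref{eta} and has law $\pi_0*\mu$ for all $t\ge0$. So $\pi_0*\mu\in\cI$.

Conversely, let $\nu\in\cI$. Kolmogorov's extension theorem gives a stationary process $(\eta_t,\xi_t)_{t\in\Z}$ that satisfies \eqref{eta}, with $\eta_t\sim\nu$ and with $(\xi_t)_{t>s}$ independent of $\mathcal F_s=\sigma(\eta_t,\xi_t:t\le s)$. The process $f_t=\eta_t-\Delta_t$ is stationary and $f_{t+1}=\cP f_t$. Hence the law $\mu$ of $f_0$ lies in $\cI_0$. For each $s\ge0$, $f_0=\cP^sf_{-s}$ is $\mathcal F_{-s}$-measurable and so is independent of $(\xi_t)_{t>-s}$. Therefore $f_0$ is independent of the entire noise, and $\nu=\pi_0*\mu$.

Finally, $\cP^t\Delta_0$ has the law of $\sum_{k\ge t}\cP^k\nabla\xi_{-k}$, which tends to zero at each site. So $\mu$ is the weak limit of the images of $\pi_0*\mu$ under $\cP^t$. This proves injectivity.
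\end{proof}

It remains to understand $\cI_0$. Write $\partial a_t=a_{t+1}-a_t$ for a real sequence $a$.

\begin{lemma}\label{lm-alt}
Suppose $0\le t_0<\dots<t_m\le\tau$ are integers, $c\in\R$, $\e>0$, and $(-1)^i(c-a_{t_i})\ge\e$ for all $i$. Then $|\partial^ma_t|\ge\e\,m!\,\tau^{-m}$ for some $t\in[0,\tau-m]$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the polynomial of degree at most $m$ with $\Pi(t_i)=a_{t_i}-c$. Its coefficient of $t^m$ is
\[
\kappa=\sum_{i=0}^m\frac{a_{t_i}-c}{\prod_{j\ne i}(t_i-t_j)}.
\]
All terms have the same sign, so $|\kappa|\ge\e\tau^{-m}$.

If a sequence $e$ satisfies $(-1)^ie_{s_i}\ge0$ at $s_0<\dots<s_k$, then there are $s_i'\in[s_i,s_{i+1})$ with $(-1)^i(-\partial e)_{s_i'}\ge0$ for $0\le i<k$. The sequence $e_t=a_t-c-\Pi(t)$ vanishes at all $t_i$, so this observation can be applied $m$ times to $e$ and also to $-e$. It follows that $\partial^me=\partial^ma-m!\kappa$ takes both a nonnegative and a nonpositive value on $[0,\tau-m]$. At one of these two points $|\partial^ma|\ge m!|\kappa|$.
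\end{proof}

\begin{proposition}\label{prop-liou}
Let $\mu\in\cI_0$. For $\mu$-almost every $f$, either $f\in\cH_d$ or $\gr(f-u)>0$ for all $u\in\cH_d$.
\end{proposition}

\begin{proof}
If $\cP f\ne f$, then $f$ belongs to one of the countably many sets
\[
V=\{f:\ \varsigma f_i(x)\le c-\e,\ \ \varsigma(\cP f)_i(x)\ge c+\e\},
\]
where $x\in\Z^d$, $1\le i\le d$, $\varsigma=\pm1$, and $c$ and $\e>0$ are rational. Fix one such set. By Birkhoff's theorem, for almost every $f\in V$ the set $\{t\ge0:\cP^tf\in V\}$ has a positive asymptotic density $\beta$. Fix such an $f$ and put $a_t=\varsigma(\cP^tf)_i(x)$.

Choose an integer $A>1/\beta$. By \eqref{aper} and $\phi(0)=1$, we can then choose an integer $\ell$ with
\be\label{ell}
\sup_\theta|\phi(\theta)-1|\,|\phi(\theta)|^\ell\le(2eA)^{-1}.
\ee
For all large $m$, there are more than $m$ times $t\in[\ell m,(\ell+A)m)$ with $\cP^tf\in V$. At each of them $a_t\le c-\e$ and $a_{t+1}\ge c+\e$. Lemma \ref{lm-alt}, applied on this interval with $\tau=Am$, gives $t$ with $\ell m\le t\le(\ell+A-1)m$ and
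\be\label{low}
|\partial^ma_t|\ge\e\,m!\,(Am)^{-m}\ge\e(eA)^{-m}.
\ee

For any $u\in\cH_d$ we have $\partial^ma_t=\varsigma[(\cP-I)^m\cP^t(f-u)]_i(x)$. The kernel of $(\cP-I)^m\cP^t$ is supported in the ball of radius $r_m=M(\ell+A)m$. Its Fourier transform is $(\phi-1)^m\phi^t$, so by \eqref{ell} each of its entries has absolute value at most $(2eA)^{-m}$. Comparison with \eqref{low} yields
\[
\max_{|y-x|\le r_m}|f(y)-u(y)|\ge\e\,2^m(2r_m+1)^{-d}\qquad\text{for all large }m.
\]
Hence $\gr(f-u)\ge(\log2)/(M(\ell+A))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uniq}]
By the Chebyshev inequality and the Borel-Cantelli lemma, $|\Delta_0(x)|=O(|x|^d)$ almost surely. So (a) implies (b). Assume (b), and realize $\eta\sim\nu$ as $f+\Delta_0$ with $f\sim\mu\in\cI_0$ independent of $\Delta_0$. Almost surely there is a harmonic $u$ with $\gr(f-u)=\gr(\eta-u)=0$. Proposition \ref{prop-liou} gives $\mu(\cH_d)=1$, which is (a) with $\Gamma=\mu$. Every probability measure on $\cH_d$ belongs to $\cI_0$, so $\Gamma$ is unique by Theorem \ref{thm-struct}.
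\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non}]
We give a random phase to an eigenfunction with unimodular eigenvalue, a standard device in linear dynamics \cite{bg}. The entire function $\Phi(z)=\sum_xp(x)e^{zx_1}$ is nonconstant by \eqref{aper}, and $\Phi(0)=1$. By the open mapping theorem there is $z$ with $0<|z|<\e\wedge1$ and $\Phi(z)=e^{\iota\omega}$, where $\omega/2\pi$ is real and irrational.

Let $f^s$ be the gradient $\nabla$ of $x\mapsto\operatorname{Re}e^{\iota s+zx_1}$. Then $\cP f^s=f^{s+\omega}$. The law $\mu$ of $f^s$, for $s$ uniform on $[0,2\pi)$, is therefore invariant and ergodic under $\cP$, and so is extreme in $\cI_0$. The first coordinate of $(\cP f^s-f^s)(0)$ is $\operatorname{Re}[e^{\iota s}(e^{\iota\omega}-1)(1-e^{-z})]$, which is almost surely nonzero. Thus $\mu(\cH_d)=0$.

By Theorem \ref{thm-struct}, $\nu=\pi_0*\mu$ is extreme in $\cI$ and is not a mixture of the $\pi_u$. The other claims hold because $f^s$ and $\Delta_0$ are centered gradient fields, $|f^s(x)|\le Ce^{\e|x|}$, and $\Delta_0$ grows at most polynomially.
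\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lin}]
By Borel-Cantelli, $\eta-u$ almost surely has polynomial growth. Theorem \ref{thm-uniq} lets us write $\eta=u+v+\Delta_0$, where $v$ is independent of $\Delta_0$, harmonic, and of polynomial growth. The Fourier series of $v$ is a distribution on the torus. It is supported at the origin because $\phi\ne1$ elsewhere, so $v$ is a polynomial. Since $\mE|v(x)|=o(|x|)$, Fatou's lemma gives $\liminf_{j\to\infty}|v(jx)|/j=0$ almost surely for each $x$. The polynomial $j\mapsto v(jx)$ is then constant, so $v(x)=v(0)$.
\end{proof}

\section{Height fluctuations: finite-dimensional distributions}\label{sec:fd}

For space-time sites $z=(l,x)$, $z'=(l',x')$ and $w=(k,y)$, put $\xi_w=\xi_k(y)$ and
\begin{gather*}
\la z=x-lb,\qquad D(z,z')=|l-l'|^{1/2}+|\la z-\la{z'}|,\\
K_z(w)=p^{l-k}(x,y)\ind\{1\le k\le l\}.
\end{gather*}
Iterating \eqref{harness} gives the random walk representation of \cite{fn,sz}:
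\begin{gather*}
h_l(x)=\mu_0\la z+F(z)+S(z),\\
F(z)=\sum_wK_z(w)\xi_w,\qquad S(z)=\sum_yp^l(x,y)g(y).
\end{gather*}
The series converge absolutely almost surely, by $\sum_wK_z(w)=l$ and \eqref{init}.

Let $z_n(t,r)=(\fl{nt},\fl{rN}+\fl{ntb})$. Then $\la{z_n(t,r)}=rN+O(1)$ and
\be\label{dist}
D(z_n(\zeta),z_n(\zeta'))\le N\sd(\zeta,\zeta')+C.
\ee
With the independent fields $F_n=N^{-1/2}F\circ z_n$ and $S_n=N^{-1/2}S\circ z_n$,
\be\label{dec}
\fluc_n=F_n+S_n+O(N^{-1/2}),
\ee
where the error is deterministic and uniform.

Let $\psi(\theta)=e^{\iota b\theta}\phi(\theta)$ be the characteristic function of a centered step. Finite variance and \eqref{aper} give $\psi(\theta)=1-\frac12\sigma_1^2\theta^2+o(\theta^2)$ as $\theta\to0$ and, for $|\theta|\le\pi$,
\be\label{psi}
|\psi|\le e^{-c\theta^2},\qquad|1-\psi|\le C\theta^2,\qquad|\psi'|\le C|\theta|,\qquad|\psi''|\le C.
\ee

\begin{lemma}\label{lm-ker}
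For all $s\in\Z_+$, $x,y\in\Z$ and sites $z,z'$,
\begin{gather}
p^s(x,y)\le\frac C{\sqrt{s+1}}\Bigl(1+\frac{(y-x+sb)^2}{s+1}\Bigr)^{-1},\label{ker1}\\
\sum_w\bigl(K_z(w)-K_{z'}(w)\bigr)^2\le C\,D(z,z').\label{ker2}
\end{gather}
\end{lemma}

\begin{proof}
The case $s=0$ of \eqref{ker1} is trivial. For $s\ge1$, apply Fourier inversion to $\psi(\theta)^s=\sum_yp^s(0,y)e^{\iota\theta(y+sb)}$ and to its second derivative. By \eqref{psi} this gives $p^s(0,y)\le Cs^{-1/2}$ and
\[
(y+sb)^2p^s(0,y)\le C\int_{-\pi}^\pi(s+s^2\theta^2)e^{-cs\theta^2}d\theta\le Cs^{1/2}.
\]
Together these are \eqref{ker1}.

For \eqref{ker2} let $l\le l'$, $u=\la{z'}-\la z$ and $D=D(z,z')$. The times $l<k\le l'$ contribute at most $\sum_{s<l'-l}C(s+1)^{-1/2}\le CD$. For $1\le k\le l$, the Fourier transform of $K_{z'}(k,\cdot)$ is that of $K_z(k,\cdot)$ multiplied by $e^{\iota\theta u}\psi^{l'-l}$. By \eqref{psi}, this factor differs from $1$ by at most $C(1\wedge D|\theta|)$. By Parseval's identity these times contribute at most
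\[
C\int_{-\pi}^\pi\sum_{s<l}|\psi|^{2s}(1\wedge D|\theta|)^2d\theta\le C\int_\R\frac{1\wedge D^2\theta^2}{\theta^2}\,d\theta\le CD.\qedhere
\]
\end{proof}

We use Lindeberg's theorem in this form. If $\sum_wa_n(w)^2\to v$ and $a_n^*=\sup_w|a_n(w)|\to0$, then
\be\label{lind}
\sum_wa_n(w)\xi_w\Rightarrow\mathcal N(0,v\sigma_\xi^2).
\ee
Indeed, the Lindeberg sum is at most $C\,\mE[\xi^2;|\xi|>\e/a_n^*]$, which tends to zero.

\begin{proof}[Proof of Theorem \ref{thm-fd}]
Necessity follows from $\fluc_n(0,\cdot)=B_n+O(N^{-1/2})$. For sufficiency, \eqref{dec} and independence allow us to treat $F_n$ and $S_n$ separately.

\emph{The noise.} Let $t\le t'$, $z=z_n(t,r)$, $z'=z_n(t',r')$ and $u=\la{z'}-\la z$. Use Parseval's identity and substitute $\theta=\lambda/N$:
\be\label{cov}
\begin{aligned}
\frac1N\sum_wK_z(w)K_{z'}(w)&=\frac1{2\pi N}\int_{-\pi}^\pi\frac{1-|\psi|^{2l}}{1-|\psi|^2}\,e^{\iota\theta u}\psi^{l'-l}\,d\theta\\
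&\longrightarrow\frac1{2\pi}\int_\R\frac{1-e^{-\sigma_1^2t\lambda^2}}{\sigma_1^2\lambda^2}\,e^{\iota\lambda(r'-r)-\sigma_1^2(t'-t)\lambda^2/2}\,d\lambda\\
&=\int_0^t\varphi_{\sigma_1^2(t+t'-2s)}(r'-r)\,ds.
\end{aligned}
\ee
The limit is justified because the integrand in $\lambda$ is dominated by $C(1\wedge\lambda^{-2})$. The last line, times $\sigma_\xi^2$, is the covariance of $Z_1$. In a fixed linear combination of values of $F_n$, every $\xi_w$ has coefficient $O(N^{-1/2})$. So \eqref{lind} gives the finite-dimensional convergence of $F_n$ to $Z_1$.

\emph{The initial profile.} We have $S_n(0,r)=B_n(r)$. For $t>0$ we have $S_n(t,r)=E[B_n(X/N)]$, where $X$ is the position after $\fl{nt}$ steps of the $p$-walk started at $\fl{rN}+\fl{ntb}$. The variable $X/N$ is bounded in $L^2$ and converges weakly to $\mathcal N(r,\sigma_1^2t)$.

Let $\vartheta_j(x)=j^{-1}\fl{jx}\ind\{|x|\le j\}$. Put $S_n^j(t,r)=E[B_n(\vartheta_j(X/N))]$ for $t>0$ and $S_n^j(0,r)=B_n(r)$. Each $S_n^j(t,r)$ is a linear combination of finitely many values of $B_n$, with convergent coefficients. So the finite-dimensional distributions of $S_n^j$ converge to those of the field $Z_2^j$ obtained by replacing $B(x)$ with $B(\vartheta_j(x))$ in the integral in \eqref{Z}. By \eqref{init} and Jensen's inequality,
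\begin{align*}
\mE|S_n(t,r)-S_n^j(t,r)|&\le C\bigl(E|X/N-\vartheta_j(X/N)|+N^{-1}\bigr)^{1/2}\\
&\le C(j^{-1}+N^{-1})^{1/2}.
\end{align*}
In the same way $Z_2^j(t,r)\to Z_2(t,r)$ in $L^1$. Let $n\to\infty$ and then $j\to\infty$.
\end{proof}

\begin{remark}\label{rem-var}
Suppose $\xi$ is integrable but has infinite variance, and let $\chi$ be its characteristic function. Fatou's lemma gives $(1-|\chi(u)|^2)/u^2\to\infty$ as $u\to0$. So for every $A$ we have $|\chi(u)|\le e^{-Au^2}$ near $0$. Then \eqref{cov} gives $\limsup_n|\mE e^{\iota\lambda\fluc_n(1,0)}|\le e^{-cA\lambda^2}$ for every $A$. Hence $\fluc_n(1,0)$ is not tight.
\end{remark}

\section{Height fluctuations: process-level limits}\label{sec:tight}

Fix $Q$ and let
\[
\Lambda_n=\{(l,j+\fl{lb}):\ l,j\in\Z,\ 0\le l\le(T+1)n,\ |j|\le(R+1)N\}.
\]
For large $n$ this set contains $z_n(Q)$ and all sites needed to define $\widehat h_n$ on $Q$. On $\Lambda_n$ we have $|\la z|\le(R+2)N$.

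\subsection{The initial profile}

\begin{lemma}\label{lm-S}
Under \eqref{init} and \eqref{don}, $S_n$ satisfies \eqref{equi}.
\end{lemma}

\begin{proof}
Let $A\ge2R+4$. Let $g_A(y)=g(y)$ for $|y|\le AN$ and $g_A(y)=g(\pm\fl{AN})$ for $\pm y>AN$. Define $S^A$ as $S$, with $g_A$ in place of $g$. For $(l,x)\in\Lambda_n$ and $|y|>AN$, \eqref{ker1} gives $p^l(x,y)\le CNy^{-2}$. Hence by \eqref{init},
\be\label{far}
N^{-1/2}\,\mE\max_{\Lambda_n}|S-S^A|\le CN^{1/2}\sum_{|y|>AN}|y|^{-3/2}\le CA^{-1/2}.
\ee

Let $Y$ be a $p$-walk started at $0$. For $z,z'\in\Lambda_n$ with $D(z,z')\le2\delta N$, put $X=x+Y_l$ and $X'=x'+Y_{l'}$. Then
\[
E(X-X')^2=(\la z-\la{z'})^2+\sigma_1^2|l-l'|\le C\delta^2N^2,
\]
so $P(|X-X'|>\sqrt\delta N)\le C\delta$. Since $S^A(z)-S^A(z')=E[g_A(X)-g_A(X')]$,
\[
N^{-1/2}|S^A(z)-S^A(z')|\le\sup_{\substack{|r|,|r'|\le A\\|r-r'|\le\sqrt\delta}}|B_n(r)-B_n(r')|+C\delta\sup_{|r|\le A}|B_n(r)|.
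\]
By \eqref{don}, the right side tends to zero in probability as $n\to\infty$ and then $\delta\to0$. Use \eqref{dist} and \eqref{far}, and let $A\to\infty$.
\end{proof}

\subsection{Truncation of the noise}
Fix a row of \eqref{table}. Write $L=L_n$, and let $\beta\ge2$ be the power of $x$ in $G$. In every row,
\be\label{G}
cN^3\le G(L)\le CN^3,\quad L\le N^{3/2},\quad G(ux)\ge u^2G(x)\ \text{ for }u,x\ge1.
\ee
Put $\kappa_m=\bigl(\sum_{s=1}^ns^{-(m-1)/2}\bigr)^{1/m}$. This is of order $N^{3/m-1}$ for $2<m<3$, of order $(\log N)^{1/3}$ for $m=3$, and bounded for $m>3$.

\begin{lemma}\label{lm-trunc}
Assume \eqref{tail} and let $m>\beta$. There are numbers $\e_n\to0$ and random fields $\wt F$ on $\Lambda_n$ such that
\be\label{tr1}
\mP\Bigl\{\max_{\Lambda_n}|F-\wt F|>\e_nL/N\Bigr\}\to0
\ee
and, for all $z,z'\in\Lambda_n$,
\be\label{tr2}
\|\wt F(z)-\wt F(z')\|_m\le C\,D(z,z')^{1/2}+\e_nLN^{-3/m}\kappa_m.
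\ee
\end{lemma}

\begin{proof}
Integrating the tail bound \eqref{tail} gives, as $x\to\infty$,
\be\label{kar}
\mE[|\xi|;|\xi|>x]=o\bigl(x/G(x)\bigr),\qquad\mE[|\xi|^m;|\xi|\le x]=o\bigl(x^m/G(x)\bigr).
\ee
Only sites $w=(k,y)$ with $1\le k\le(T+1)n$ are relevant. We truncate at a level that grows with the distance from the window. Set
\begin{gather*}
\omega_w=1+|\la w|/N,\qquad\xi_w^\circ=\xi_w\ind\{|\xi_w|\le L\omega_w\},\\
\wt F(z)=\sum_wK_z(w)(\xi_w^\circ-\mE\xi_w^\circ).
\end{gather*}
Since $L\omega_w\ge L\to\infty$, the $o(1)$ terms below are uniform in $w$.

By \eqref{tail} and \eqref{G},
\[
\sum_w\mP(\xi_w^\circ\ne\xi_w)\le o(1)N^{-3}\sum_w\omega_w^{-2}=o(1).
\]
If no variable is changed by the truncation, then \eqref{kar} gives $|F(z)-\wt F(z)|\le l\,\mE[|\xi|;|\xi|>L]=o(L/N)$ on $\Lambda_n$. This proves \eqref{tr1}.

Let $z=(l,x)\in\Lambda_n$ and $w=(l-s,y)$. Then $y-x+sb=\la w-\la z$. With $U=|\la w-\la z|/\sqrt{s+1}$ we have $\omega_w\le C(1+U)$, because $|\la z|\le CN$ and $s+1\le CN^2$. By \eqref{ker1}, $K_z(w)\omega_w\le C(s+1)^{-1/2}(1+U)^{-1}$. Summing first over $y$,
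\be\label{weight}
\sum_w(K_z(w)\omega_w)^m\le C\sum_{s<l}(s+1)^{-(m-1)/2}\le C\kappa_m^m.
\ee

Rosenthal's inequality \cite{ros} states that independent centered variables satisfy
\be\label{ros}
\mE\Bigl|\sum_iV_i\Bigr|^m\le C_m\Bigl(\sum_i\mE V_i^2\Bigr)^{m/2}+C_m\sum_i\mE|V_i|^m,\qquad m\ge2.
\ee
Apply it to $\wt F(z)-\wt F(z')$. The first term is at most $CD(z,z')^{m/2}$ by \eqref{ker2}. By \eqref{kar} and \eqref{G}, $\mE|\xi_w^\circ-\mE\xi_w^\circ|^m\le o(1)L^m\omega_w^mN^{-3}$. So the second term is at most $o(1)L^mN^{-3}\kappa_m^m$ by \eqref{weight}.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-range}{\rm(a)}]
Increasing $q$ if necessary, we may assume $q>2$. Then $q>\beta$, and we apply Lemma \ref{lm-trunc} with $m=q$. In each of the first three rows of \eqref{table}, $LN^{-3/q}\kappa_q\le CN^{1/2}$. Thus $\wt F_n=N^{-1/2}\wt F\circ z_n$ satisfies
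\[
\|\wt F_n(\zeta)-\wt F_n(\zeta')\|_q\le C\sd(\zeta,\zeta')^{1/2}+o(1)
\]
uniformly on $Q$. Also $\sup_Q|F_n-\wt F_n|\to0$ in probability, by \eqref{tr1} and $L\le N^{3/2}$.

Partition $Q$ into finitely many rectangles of $\sd$-diameter at most $\delta$. Let $A_\delta f$ be the step function that equals, on each rectangle, the value of $f$ at its center. By Fubini's theorem,
\[
\limsup_n\mE\|\wt F_n-A_\delta\wt F_n\|_{L^q(Q)}^q\le C\delta^{q/2}.
\]
Together with Lemma \ref{lm-S} and \eqref{dec}, this shows that $\|\fluc_n-A_\delta\fluc_n\|_{L^q(Q)}\to0$ in probability as $n\to\infty$ and then $\delta\to0$. Moreover $A_\delta\fluc_n\Rightarrow A_\delta Z$ by Theorem \ref{thm-fd}, and $A_\delta Z\to Z$ by continuity. The claim follows from \cite[Theorem 3.2]{bil}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm-main} and \ref{thm-range}{\rm(b)}]
Treat the uniform case as $\gamma=0$, so that $L=N^{1/2-\gamma}$ and $3/\beta=1/2-\gamma$. Fix $m>\beta$. Then $\kappa_m$ is bounded and $a:=1/2-3/m>\gamma$. For $1\le2^k\le N$ let
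\[
\Omega_k=\max\{|\wt F(z)-\wt F(z')|:\ z,z'\in\Lambda_n,\ D(z,z')\le2^k\}.
\]
We claim that
\be\label{chain}
\|\Omega_k\|_m\le CN^{1/2}(2^k/N)^a+C\e_nL.
\ee

For $z=(l,j+\fl{lb})\in\Lambda_n$, define $\Pi_iz\in\Lambda_n$ by rounding $l$ to a multiple of $4^i$ and $j$ to a multiple of $2^i$, both toward zero. Then $\Pi_0z=z$, $\Pi_{i+1}=\Pi_{i+1}\Pi_i$, $\Pi_{i+1}\Lambda_n\subset\Pi_i\Lambda_n$ and $D(z,\Pi_iz)\le3\cdot2^i$. Let $M_i$ be the maximum of $|\wt F(z)-\wt F(z')|$ over $z,z'\in\Pi_i\Lambda_n$ with $D(z,z')\le7\cdot2^i$. Telescoping gives $\Omega_k\le2\sum_{i\le k}M_i$. At most $C(N2^{-i})^3$ pairs enter $M_i$, so by \eqref{tr2},
\begin{align*}
\|M_i\|_m&\le C(N2^{-i})^{3/m}\bigl(2^{i/2}+\e_nLN^{-3/m}\bigr)\\
&=CN^{1/2}(2^i/N)^a+C\e_nL\,2^{-3i/m}.
\end{align*}
Summing over $i\le k$ proves \eqref{chain}.

Let $\gamma=0$ and $\delta\le1/4$, and take $2\delta N\le2^k<4\delta N$. By \eqref{dist} and \eqref{tr1}, with probability tending to one $\osc_{0,\delta}(F_n)\le N^{-1/2}\Omega_k+o(1)$. By \eqref{chain}, $\limsup_n\|N^{-1/2}\Omega_k\|_m\le C\delta^a$. So $F_n$ satisfies \eqref{equi}. Lemma \ref{lm-S}, \eqref{dec} and Theorem \ref{thm-fd} now give sufficiency in Theorem \ref{thm-main}.

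Let $\gamma>0$, $h_0\equiv0$ and $\delta\le1/12$. Define $\Omega_k^F$ as $\Omega_k$, with $F$ in place of $\wt F$. Take $\zeta,\zeta'\in Q$ with $s=\sd(\zeta,\zeta')\le\delta$. If $s\ge1/N$, the two values of $\widehat h_n$ are convex combinations of grid values whose sites are within $D$-distance $6sN$ of each other. If $s<1/N$, bilinearity gives
\[
|\widehat h_n(\zeta)-\widehat h_n(\zeta')|\le sN\cdot N^{-1/2}\Omega_1^F\le(sN)^\gamma N^{-1/2}\Omega_1^F.
\]
Hence, with probability tending to one,
\[
\osc_{\gamma,\delta}(\widehat h_n)\le\frac CL\max_{2^k\le12\delta N}2^{-k\gamma}\Omega_k^F\le\frac CL\sum_{2^k\le12\delta N}2^{-k\gamma}\Omega_k+o(1).
\]
By \eqref{chain}, the right side has $L^m$ norm at most $C\delta^{a-\gamma}+o(1)$. By the Arzel\`a-Ascoli theorem and $\widehat h_n(0,\cdot)=0$, the sequence $\widehat h_n$ is tight in $C_0^\gamma(Q)$. Finally, \eqref{ker2} gives $\|\widehat h_n(\zeta)-\fluc_n(\zeta)\|_2\le CN^{-1/2}$, so Theorem \ref{thm-fd} identifies the limit.
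\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of necessity in Theorems \ref{thm-main} and \ref{thm-range}]
In Theorem \ref{thm-main}, \eqref{don} follows by restriction to $t=0$. It remains to derive \eqref{tail} in the last four rows of \eqref{table}.

Let $[f]_\delta=\osc_{\gamma,\delta}(f)$ in the uniform ($\gamma=0$) and H\"older cases. In the latter case, functions on $Q$ are replaced throughout by their interpolations. In the $L^q$ case let $[f]_\delta$ be the supremum of $\|f\ind_A\|_{L^q(Q)}$ over sets $A\subset Q$ of area at most $\delta$. The assumed convergence implies
\be\label{semi}
\lim_{\delta\to0}\limsup_{n\to\infty}\mP\{[\fluc_n]_\delta>\e\}=0\qquad\text{for all }\e>0.
\ee
In the uniform case this is \eqref{equi}. In the other cases it follows from the portmanteau theorem, since $[\,\cdot\,]_\delta$ is a continuous seminorm and $[Z]_\delta\to0$ as $\delta\to0$.

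Let $W_n=\{w=(k,y):Tn/4\le k\le Tn/2,\ |\la w|\le RN/2\}$, so that $|W_n|\ge cN^3$. Put $f_w(\zeta)=K_{z_n(\zeta)}(w)$. We claim that, with $c$ independent of $\delta$,
\be\label{spike}
[f_w]_\delta\ge cN^{1/2}/L\qquad\text{for all }w\in W_n\text{ and }n\ge n_0(\delta).
\ee

We have $K_w(w)=1$ and $K_{w+(0,1)}(w)=0$, and the corresponding grid points are at distance $1/N$. This gives $[f_w]_\delta\ge N^\gamma$ in the uniform and H\"older cases. Each set $z_n^{-1}(z)$ has area $N^{-3}$, so for $3<q<\infty$ the choice $A=z_n^{-1}(w)$ gives $[f_w]_\delta\ge N^{-3/q}$.

For $q=3$, let $A$ be the union of the sets $z_n^{-1}(z)$ over $z=(k+s,x)$ with $1\le s\le N$ and $|\la z-\la w|\le2\sigma_1\sqrt s$. For large $n$ it lies in $Q$, and its area is $O(N^{-3/2})$. For fixed $s$ there are at most $C\sqrt s$ such sites. By Chebyshev's inequality their values $K_z(w)$ add up to at least $3/4$, so by H\"older's inequality their cubes add up to at least $c/s$. Thus $[f_w]_\delta^3\ge cN^{-3}\log N$. This completes the proof of \eqref{spike}.

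Let $\fluc_n'$ be obtained from $\fluc_n$ by replacing $\xi_w$, $w\in W_n$, with independent copies $\xi_w'$. Then
\[
\fluc_n-\fluc_n'=N^{-1/2}\sum_{w\in W_n}(\xi_w-\xi_w')f_w.
\]
For independent symmetric random vectors and any seminorm, L\'evy's inequality \cite[Proposition 2.3]{lt} states that $\mP\{\max_i[V_i]>u\}\le2\mP\{[\sum_iV_i]>u\}$. With \eqref{spike} it gives
\[
\mP\Bigl\{\max_{w\in W_n}|\xi_w-\xi_w'|>L/2\Bigr\}\le2\mP\{[\fluc_n-\fluc_n']_\delta>c/2\}\le4\mP\{[\fluc_n]_\delta>c/4\}.
\]
The left side does not depend on $\delta$, so it tends to zero by \eqref{semi}. By independence, $N^3\mP(|\xi-\xi'|>L/2)\to0$. Since
\[
\mP(|\xi|>L)\,\mP(|\xi'|\le L/2)\le\mP(|\xi-\xi'|>L/2),
\]
we get $N^3\mP(|\xi|>L_n)\to0$. For $L_n\le x<L_{n+1}$ we have $G(x)\le CN^3$, and \eqref{tail} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cases}]
Case (a) is contained in (b). Under (b), the theorem of Doukhan, Massart and Rio \cite{dmr} states that the covariances are absolutely summable, with sum $\varrho_0$, and that the partial sums satisfy Donsker's invariance principle with variance $\varrho_0$. By stationarity this gives \eqref{init} and \eqref{don}.

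In case (c), $\mu_0=0$ and $g(x)=\sum_{k\ge0}\sum_y\xi_{-k}(y)[p^k(x,y)-p^k(0,y)]$. By Parseval's identity,
\[
\mE[g(x)g(x')]=\frac{\sigma_\xi^2}{2\pi}\int_{-\pi}^\pi\frac{(e^{\iota\theta x}-1)(e^{-\iota\theta x'}-1)}{1-|\psi(\theta)|^2}\,d\theta.
\]
By \eqref{psi}, $\mE g(x)^2\le C|x|$. So the series converges, and \eqref{init} holds by stationarity of the increments. Dominated convergence as in \eqref{cov} gives
\[
\mE[B_n(r)B_n(r')]\to\frac{\sigma_\xi^2}{2\sigma_1^2}(|r|+|r'|-|r-r'|).
\]
The coefficients in $g$ are bounded by $1$. So by \eqref{lind} the finite-dimensional distributions of $B_n$ converge, with $\varrho_0=\sigma_\xi^2/\sigma_1^2$. If $\mE|\xi|^m<\infty$ for some $m>2$, as is the case under \eqref{six}, then \eqref{ros} gives $\mE|g(x)-g(y)|^m\le C|x-y|^{m/2}$. Kolmogorov's tightness criterion then yields \eqref{don}.

In all cases, Theorems \ref{thm-fd} and \ref{thm-main} finish the proof.
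\end{proof}

\appendix
\section{An initial profile with distant bumps}

We prove Proposition \ref{prop-ex}. The idea is to add bumps that are unlikely to be visible at any given spatial scale, but are high enough to be felt through the tail of the heat kernel.

For $a\ge2$ let $\tau_a$ be the $a$-periodic function that equals $\max(0,\min(u,1-u))$ for $u\in[0,a]$. It is $1$-Lipschitz with values in $[0,1/2]$. Put
\[
c_a=\min_u\int\tau_a(u+x)\varphi_{\sigma_1^2}(x)\,dx>0.
\]
Define $a_1=2$, $H_k=k/c_{a_k}$ and $a_{k+1}=a_k+k^2H_k^2+k$, and let $\widehat H_j=\max_{k\le2j}H_k$.

Given an integer $N_j$, let $n_j=N_j^2$ and $m_j=4^{-j}N_j\widehat H_j^{-2}$. Let $X_j$ be the position after $n_j$ steps of the $p$-walk started at $\fl{n_jb}$. Choose $N_1<N_2<\cdots$ so large that $m_1\ge1$, $m_j\ge4^jN_{j-1}\widehat H_{j-1}^2$, and
\be\label{A1}
E\,\tau_{a_k}(u+X_j/N_j)\ge c_{a_k}/2\qquad\text{for all }u\in\R,\ k\le2j.
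\ee
The last requirement can be met by the central limit theorem, which holds uniformly over bounded $1$-Lipschitz functions.

Independently for each $j$, let $J=J_j$ be uniform on $\{j+1,\dots,2j\}$ and, given $J$, let $U_j$ be uniform on $[0,a_J]$. Set
\[
g_j(x)=H_JN_j^{1/2}\bigl[\tau_{a_J}(U_j+x/N_j)-\tau_{a_J}(U_j)\bigr].
\]
Then $|g_j|\le\widehat H_jN_j^{1/2}$. The increments of $g_j$ are stationary, centered, and bounded by $\widehat H_jN_j^{-1/2}=2^{-j}m_j^{-1/2}$. Let $h_0$ be the sum of $\sum_jg_j$ and an independent two-sided simple random walk. Its increments are stationary, centered and bounded. For $m_j\le m<m_{j+1}$, the bound on $|g_i|$ for $i<j$ and the bound on increments for $i>j$ give
\be\label{A2}
\sum_{i\ne j}|g_i(x)|\le j2^{-j}\bigl(m^{1/2}+|x|m^{-1/2}\bigr).
\ee

\emph{The invariance principle holds.} It suffices to show that $m^{-1/2}\max_{|x|\le m}|\sum_ig_i(x)|\to0$ in probability. By \eqref{A2} we need only consider $g_j$, where $m_j\le m<m_{j+1}$. Put $s=m/N_j$.

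If $a_J\ge j(s+1)$, then $g_j$ vanishes on $[-m,m]$ with conditional probability at least $1-(2s+1)/a_J\ge1-2/j$. If $H_J^2\le s/j$, then $|g_j|\le(m/j)^{1/2}$. Otherwise $s\in(a_J/j-1,\,jH_J^2)$. By the recursion for $a_k$, these intervals are disjoint for the $j$ possible values of $J$. So this last case has probability at most $1/j$. This proves \eqref{don} with $\varrho_0=1$.

\emph{The height diverges.} By Theorem \ref{thm-fd}, the noise and the simple random walk together make a tight contribution to $\fluc_{n_j}(1,0)$. Since $m_j\le N_j<m_{j+1}$ and $E|X_j|\le CN_j$, \eqref{A2} shows that the $g_i$ with $i\ne j$ contribute $O(j2^{-j})$. With probability at least $1-1/a_{j+1}$ we have $\tau_{a_J}(U_j)=0$. On this event \eqref{A1} shows that $g_j$ contributes
\[
N_j^{-1/2}E\,g_j(X_j)\ge H_Jc_{a_J}/2\ge j/2.
\]
Hence $\fluc_{n_j}(1,0)\to\infty$ in probability. \qed

\end{document}
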